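\documentclass[11pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newenvironment{pf}[1][Proof]{\par\smallskip\noindent{\scshape #1:}\quad}{\hfill$\Box$\par\medskip}

\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\Ha}{\mathscr H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cN}{\mathcal N}
\newcommand{\cV}{\mathcal V}
\newcommand{\sX}{\mathscr X}
\newcommand{\eps}{\varepsilon}
\newcommand{\sym}{\mathrm{sym}}
\newcommand{\dBM}{d_{\mathrm{BM}}}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\sing}{sing}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\osc}{osc}

\title{\large\bf On minimal graphs in nearly Euclidean Finsler space}
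\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that entire Finsler-minimal graphs of dimension $m\le7$ are hyperplanes
whenever the symmetrized Minkowski metric is again a Minkowski metric and has
Banach--Mazur distance at most $1+\delta(m)$ from the Euclidean norm. No bound on
derivatives or ellipticity constants is required. In addition, we obtain
regularity of area minimizing boundaries in such spaces up to ambient dimension
seven, and a density gap in all dimensions. The proofs rest on a strict convexity
property of intersection bodies.
\end{abstract}

\section{Introduction}\label{sec:1}
\subsection{The Bernstein problem in Finsler geometry}\label{sec:1.1}

Bernstein's theorem survives small perturbations of the Euclidean metric, but the
available results measure the perturbation with at least two derivatives. The
purpose of this note is to show that for the Busemann--Hausdorff area no
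derivatives are needed.

Let $m\ge2$. A \emph{Minkowski metric} on $\R^{m+1}$ is a non-negative, positively
$1$-homogeneous function $F$, smooth away from the origin, such that $F^2/2$ has a
positive definite Hessian there. The Busemann--Hausdorff area, or \emph{Finsler
area}, of a hypersurface $\Sigma$ with Euclidean unit normal $\nu$ is
\begin{equation}\label{area}
\area^F(\Sigma)=\int_\Sigma\cA^F(\nu)\,d\Ha^m,\qquad
\cA^F(Z)=\frac{\omega_m|Z|}{\Ha^m(\{y\in Z^\perp:F(y)\le1\})},
\end{equation}
where $\omega_m$ is the volume of the unit ball in $\R^m$. It does not depend on
the choice of linear coordinates. Its critical points are called
\emph{Finsler-minimal}, and a graph is \emph{entire} if it is defined over a whole
hyperplane. Overath and von der Mosel \cite{OvdM} work with the symmetrization
\[
F_\sym(y):=\Big(\tfrac12F(y)^{-m}+\tfrac12F(-y)^{-m}\Big)^{-1/m},
\]
which satisfies $\cA^{F_\sym}=\cA^F$, and with the assumption
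\begin{enumerate}
\item[\bf (GA)] \emph{Both $F$ and $F_\sym$ are Minkowski metrics.}
\end{enumerate}
Every reversible Minkowski metric satisfies (GA). Under (GA) the integrand $\cA^F$
is smooth away from the origin and \emph{elliptic}, that is, $\cA^F_{ZZ}(Z)$ is
positive definite on $Z^\perp$ \cite[Section 2.2]{OvdM}.

Bernstein theorems for Randers and $(\alpha,\beta)$-metrics are due to Souza,
Spruck and Tenenblat \cite{SST} and to Cui and Shen \cite{CS}. For general metrics
with (GA), Theorem 1.1 of \cite{OvdM}, which builds on Jenkins \cite{Je} and Simon
\cite{Si77}, states that entire Finsler-minimal graphs are hyperplanes if $m\le3$.
It gives the same conclusion for $m\le7$ if $F$ or $F_\sym$ is close to $|\cdot|$
in $C^3(\Sp^m)$, and for all $m$ under $C^3$-closeness together with a growth
condition on the gradient.

Since then Mooney and Yang \cite{MY} have constructed non-affine entire solutions
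for an elliptic integrand in dimension $m=4$, and have asked whether the topology
in the perturbation theorems can be weakened. Chen and Lan \cite{CL} proved that
for $m\le7$ it suffices that the integrand be $C^2$-close to $|\cdot|$. By the
estimates for the Radon transform in \cite{OvdM}, this covers metrics that are
$C^2$-close to $|\cdot|$. Ji and Sheng \cite{JS} obtained a $C^2$-result for stable
hypersurfaces, and growth conditions are treated in \cite{DY,Ya}.

In a small $C^2$-neighbourhood the ellipticity constants are under control. This
fails in every $C^0$-neighbourhood. Indeed, let $P\subset\R^2$ be a regular
$2N$-gon and let $F(x,z)=(\|x\|_P^2+|z|^2)^{1/2}$ on $\R^2\times\R^{m-1}$. By
\eqref{area},
\begin{equation}\label{polygon}
\cA^F(Z^1,Z^2,0)=\|(-Z^2,Z^1)\|_P ,
\end{equation}
which is piecewise linear. Taking $N$ large and smoothing $F$, one finds reversible
Minkowski metrics arbitrarily close to $|\cdot|$ whose integrands have arbitrarily
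bad upper and lower ellipticity constants.

\subsection{Main results}\label{sec:1.2}

{\bf Finsler-minimal graphs.}\,
For a norm $G$ let $\dBM(G)$ be the least $\lambda\ge1$ such that
$G_0\le G\le\lambda G_0$ for some norm $G_0$ induced by a scalar product. If $F$
satisfies (GA), then
\[
F^\flat(u):=\Big(\int_\R F_\sym(u,t)^{-m}\,dt\Big)^{-1/(m-1)},\qquad u\in\R^m,
\]
is a norm on $\R^m$ by the Borell--Brascamp--Lieb inequality \cite{BL}. It encodes
the Finsler area of vertical hyperplanes; see \eqref{vertical}.

\begin{theorem}[Bernstein theorem]\label{thm:bernstein}
For $2\le m\le7$ there is $\delta=\delta(m)\in(0,1)$ such that the following holds
for every Minkowski metric $F$ on $\R^{m+1}$ satisfying {\rm (GA)}.
\begin{enumerate}
\item[\rm (i)] If $\dBM(F_\sym)\le1+\delta$, then every entire Finsler-minimal graph
is a hyperplane. This applies in particular if
\[
\min\big\{\|F-|\cdot|\|_{C^0(\Sp^m)},\ \|F_\sym-|\cdot|\|_{C^0(\Sp^m)}\big\}\le\delta/3 .
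\]
\item[\rm (ii)] If $\dBM(F^\flat)\le1+\delta$, then every Finsler-minimal graph
$\{(u,f(u)):u\in\R^m\}$ is a hyperplane.
\end{enumerate}
\end{theorem}

Part (i) replaces $C^3$ by $C^0$ in \cite[Theorem 1.1 (ii)]{OvdM}, with a constant
that depends on the dimension alone. In part (ii) the metric itself may be far from
Euclidean. For instance, $\dBM(F^\flat)=1$ whenever $F$ is invariant under rotations
about the vertical axis. The range $m\le7$ is optimal by \cite{BDG}. Assumption
(GA), which is automatic in a small $C^2$-neighbourhood of $|\cdot|$, cannot be
omitted either.

\begin{proposition}[Failure without (GA)]\label{prop:GA}
For every $m\ge2$ there are Minkowski metrics on $\R^{m+1}$, arbitrarily close to
$|\cdot|$ in $C^0(\Sp^m)$, for which all smooth graphs of sufficiently small slope
are Finsler-minimal.
\end{proposition}

\noindent
{\bf Finsler-area minimizing boundaries.}\,
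A set $E$ of locally finite perimeter \emph{minimizes} Finsler area in an open set
$U$ if no compactly supported modification in $U$ lowers the Finsler area of its
reduced boundary. Its \emph{boundary} $\Sigma$ is the support of $D\mathbf 1_E$, and
is always assumed to be non-empty. Let $\Theta_n$ be the infimum of the densities of
Euclidean perimeter minimizing cones in $\R^n$ other than half-spaces. Then
$\Theta_n>1$ for all $n$, and $\Theta_n=\infty$ for $n\le7$, by the theorems of
De Giorgi and Simons; see \cite{Ma}.

\begin{theorem}[Density gap and regularity]\label{thm:minimizers}
Let $F$ be a Minkowski metric on $\R^{m+1}$ satisfying {\rm (GA)}.
\begin{enumerate}
\item[\rm (i)] For $m\ge2$ and $\Theta<\Theta_{m+1}$ there is
$\delta=\delta(m,\Theta)>0$ with the following property. If
$\dBM(F_\sym)\le1+\delta$, if $E$ minimizes Finsler area in $\R^{m+1}$, and if
\[
\liminf_{R\to\infty}\frac{\area^F(\Sigma\cap\{F_\sym<R\})}{\omega_mR^m}\le\Theta,
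\]
then $E$ is a half-space.
\item[\rm (ii)] For $m\le6$ there is $\delta=\delta(m)>0$ such that, if
$\dBM(F_\sym)\le1+\delta$, every minimizer in $\R^{m+1}$ is a half-space, and every
minimizer in an open set has a smooth boundary there.
\end{enumerate}
\end{theorem}

The subgraph of an entire Finsler-minimal graph is a minimizer, since it is
calibrated by $\cA^F_Z(-Df,1)$. Thus part (i) is a Bernstein theorem in every
dimension. For integrands that are close to $|\cdot|$ together with their
derivatives, the regularity statement goes back to Schoen, Simon and Almgren
\cite{SSA}.

\bigskip\noindent
{\bf Strict convexity of the area integrand.}\,
For an origin-symmetric convex body $K\subset\R^{m+1}$ put
\[
\cA_K(Z):=\frac{\omega_m|Z|}{\Ha^m(K\cap Z^\perp)},\qquad
D(Z,Z'):=\cA_K(Z)+\cA_K(Z')-\cA_K(Z+Z').
\]
Busemann \cite{Bu} proved that $\cA_K$ is a norm, so that $D\ge0$. Its unit ball is
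a dilate of the intersection body of $K$. For bodies of revolution, quantitative
versions of Busemann's theorem were studied by Alfonseca and Kim \cite{AK}. We show
that $\cA_K$ has a universal modulus of convexity outside a one-dimensional set.
Write $B$ for the closed Euclidean unit ball, and let $\gamma(s):=\frac18e^{-1/s}$,
$\gamma(0):=0$.

\begin{theorem}[Exceptional normals]\label{thm:convexity}
There are $\delta_0,C>0$, depending only on $m$, with the following property. Let
$K$ be an origin-symmetric convex body with $B\subset K\subset(1+\delta)B$, where
$\delta\le\delta_0$. Then
\[
\sX:=\{Z\in\Sp^m: D(Z,Z')\le\gamma(|Z-Z'|)\text{ for some }Z'\in\Sp^m\setminus\{Z\}\}
\]
is covered by countably many geodesic balls whose radii satisfy
$\rho_i\le C\sqrt\delta$ and $\sum_i\rho_i\le C$.
\end{theorem}

In example \eqref{polygon} the set $\sX$ contains a great circle, so the sum of the
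radii need not become small with $\delta$.

Our proofs use Theorem \ref{thm:convexity} in an essential way, and they do not
decide whether Theorem \ref{thm:bernstein} extends to arbitrary elliptic integrands.
Nor do they decide whether, for $m\ge8$, the gradient growth theorem
\cite[Theorem 1.1 (iii)]{OvdM} holds under $C^0$-closeness. The constants $\delta$
in Theorems \ref{thm:bernstein} and \ref{thm:minimizers} come from a compactness
argument and are not explicit.

\bigskip\noindent
{\bf Strategy of proofs and structure of the paper.}\,
Section \ref{sec:2.1} collects known facts on minimizers. In Section \ref{sec:2.2} we
show that near equality in Busemann's theorem forces a nearly cylindrical belt on
$\partial K$. Such a belt uses up a definite part of the Hessian of the support
function, and this gives Theorem \ref{thm:convexity}. Being one-dimensional, $\sX$
is sparse near a suitable great sphere of codimension two. In Section \ref{sec:2.3}
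we prove a Lipschitz estimate near such normals that does not involve the
ellipticity constants. That gradients cannot cross convex surfaces along which the
integrand is non-degenerate is an idea familiar from scalar problems \cite{DS,CF}.
The estimate keeps the Gauss image of a non-flat minimizer away from that great
sphere. In Section \ref{sec:3} we exclude this by adapting an argument of Solomon
\cite{So}. The ellipticity constants enter only in qualitative steps, where their
size is irrelevant. Theorem \ref{thm:bernstein} then follows by splitting off the
vertical direction.

\section{Finsler area without uniform ellipticity}\label{sec:2}

Throughout this section $K$ is an origin-symmetric convex body with
$B\subset K\subset(1+\delta)B$, where $\delta$ is small depending on $m$, and
$\cA:=\cA_K$. The letters $c,C$ denote positive constants depending only on $m$. We
have
\begin{equation}\label{bounds}
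\tfrac12|Z|\le(1+\delta)^{-m}|Z|\le\cA(Z)\le|Z|,
\end{equation}
and therefore
\begin{equation}\label{macro}
D(Z,Z')\ge\tfrac14|Z-Z'|^2-2m\delta\qquad\text{for }Z,Z'\in\Sp^m .
\end{equation}

\subsection{Minimizing boundaries}\label{sec:2.1}

Whenever we speak of minimizers we assume that $\cA$ is smooth away from the origin
and elliptic, with no bound on the constants. Let $E$ minimize $\int\cA(\nu)\,d\Ha^m$
in $\R^{m+1}$, with boundary $\Sigma$ and outer normal $\nu$. We use the following
standard facts; see \cite{Ma}, \cite[Section 2]{DPM} and \cite{SSA}, and
\cite[Section 2]{DY} for (M4).
\begin{enumerate}
\item[(M1)] For $x\in\Sigma$ and $r>0$, both $B_r(x)\cap E$ and $B_r(x)\setminus E$
have volume at least $cr^{m+1}$, and
\[
\theta(x,r):=\frac{\Ha^m(\Sigma\cap B_r(x))}{\omega_mr^m}\in[c,C].
\]
We may take $E$ open with $\partial E=\Sigma$.
\item[(M2)] Let $E_k$ be minimizers with $0\in\Sigma_k$, either for a fixed $\cA$ or
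for integrands with $\delta_k\to0$. A subsequence converges in $L^1_{\rm loc}$ to a
minimizer for $\cA$, respectively for Euclidean perimeter. The boundaries converge
locally in Hausdorff distance, and the measures $\varphi(\nu_k)\,d\Ha^m|_{\Sigma_k}$
converge weakly for every $\varphi\in C^0(\Sp^m)$.
\item[(M3)] $\Sigma$ consists of a smooth part $\reg\Sigma$ and a closed set
$\sing\Sigma$ with $\Ha^{m-2}(\sing\Sigma)=0$. For fixed $\cA$ the convergence in
(M2) is smooth and single-sheeted near regular points of the limit.
\item[(M4)] Let $S$ be the shape operator of $\reg\Sigma$ and
$\mathbf a:=\cA_{ZZ}(\nu)$. For each constant vector $e$,
\begin{equation}\label{jacobi}
\Div_\Sigma\big(\mathbf a\nabla(\nu\cdot e)\big)+\tr(\mathbf aS^2)\,\nu\cdot e=0 .
\end{equation}
Moreover, $\int\tr(\mathbf aS^2)\eta^2\le\int\mathbf a\nabla\eta\cdot\nabla\eta$ for
Lipschitz functions $\eta$ with compact support in $\reg\Sigma$.
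\end{enumerate}
The comparison arguments for (M1) and for the second case of (M2) use only
\eqref{bounds}. Both (M2) and (M3) also apply to sets that minimize in balls
exhausting $\R^{m+1}$.

By (M1) and (M3) the singular set has \emph{zero capacity}: on any ball there are
Lipschitz functions $0\le\chi_j\le1$ that vanish near $\sing\Sigma$, tend to $1$ on
$\reg\Sigma$, and satisfy $\int_\Sigma|\nabla\chi_j|^2\to0$. Hence (M4) gives
\begin{equation}\label{curvature}
\int_{\reg\Sigma\cap B_R(x)}|S|^2\,d\Ha^m\le C(\cA)R^{m-2}.
\end{equation}

We call $\Sigma$ \emph{$\eps$-flat at $(x,r)\in\Sigma\times(0,\infty)$ in direction
$e\in\Sp^m$} if, within $B_r(x)$, the set $E$ contains $\{(y-x)\cdot e<-\eps r\}$
and misses $\{(y-x)\cdot e>\eps r\}$, and if
\begin{equation}\label{flat}
\int_{\Sigma\cap B_r(x)}|\nu-e|\,d\Ha^m\le\eps r^m,\qquad|\theta(x,r)-1|\le\eps .
\end{equation}
We call $\Sigma$ \emph{$\eps$-flat} if this holds at every $(x,r)$, in some
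direction $e(x,r)$.

\begin{lemma}[Flatness at all scales]\label{lem:flat}
Let $1<\Theta<\Theta_{m+1}$ and $\eps>0$. If $\delta\le\delta(m,\Theta,\eps)$ and
$\liminf_{R\to\infty}\theta(x,R)<\Theta$ for some, hence every, $x\in\Sigma$, then
$\Sigma$ is $\eps$-flat.
\end{lemma}

\begin{pf}
We may assume $1+\eps<\Theta$. There is $L\ge4$ such that a Euclidean minimizer with
$\theta(x,R)\le\Theta$ is $(\eps/2)$-flat at $(x,r)$ for all $r\le2R/L$. Otherwise
the monotonicity formula and (M2) would yield a Euclidean minimizer that is not a
half-space and has density at most $\Theta$ at infinity. Its tangent cones at
infinity would contradict the definition of $\Theta_{m+1}$.

By (M2) it follows that, for small $\delta$, a minimizer for $\cA$ with
$\theta(x,R)\le\Theta$ is $\eps$-flat at $(x,r)$ for $R/L^2\le r\le R/L$. In
particular $\theta(x,R/L)\le\Theta$, and iteration covers all $r\le R/L$. By
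hypothesis $R$ can be taken arbitrarily large.
\end{pf}

\subsection{Busemann's theorem and strict convexity}\label{sec:2.2}

No smoothness of $K$ or $\cA$ is needed in this subsection. We use two facts on
convex bodies $H,H'\subset\R^m$ of volume at least $c$ and diameter at most $C$,
valid for small $\eta>0$.
\begin{enumerate}
\item[(C1)] If $\Ha^m(H\triangle H')\le\eta$, then the Hausdorff distance satisfies
$d_{\rm H}(H,H')\le C\eta^{1/m}$.
\item[(C2)] If the volumes of $H$, $H'$ and $\frac12(H+H')$ differ by at most $\eta$,
then $\Ha^m(H'\triangle(H+b))\le C\sqrt\eta$ for some $b\in\R^m$.
\end{enumerate}
For (C1), shrink one body towards its point farthest from the other. Fact (C2) is
the stability of the Brunn--Minkowski inequality proved by Figalli, Maggi and
Pratelli \cite{FMP}.

For $w\in\Sp^m$ let $\pi_w$ be the orthogonal projection onto $w^\perp$. Then
\begin{equation}\label{projection}
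\Ha^m\big(\pi_w(K\cap Z^\perp)\big)=\omega_m|w\cdot Z|/\cA(Z).
\end{equation}

\begin{lemma}[Near equality in Busemann's theorem]\label{lem:stability}
Let $Z_0,Z_1\in\Sp^m$ with $0<s:=|Z_0-Z_1|\le s_0(m)$ and
$D(Z_0,Z_1)\le\tau:=e^{-1/s}$. Then there is $w\in\Sp^m$ such that
\[
\Ha^m(\pi_wK)-\Ha^m\big(\pi_w(K\cap Z_i^\perp)\big)\le e^{-c/s}\qquad\text{for }i=0,1.
\]
\end{lemma}

\begin{pf}
\emph{Step 1: Busemann's argument.} Let $L:=Z_0^\perp\cap Z_1^\perp$ and let $J$ be
a rotation by $\pi/2$ of the plane $L^\perp$. The function
$g(x):=2\omega_m^{-1}\Ha^{m-1}(K\cap(x+L))$ is even and log-concave on $L^\perp$,
and $\int_0^\infty g(rJZ)\,dr=1/\cA(Z)$ for $0\ne Z\in L^\perp$. Put
\[
u_i:=JZ_i/\cA(Z_i),\qquad u_t:=(1-t)u_0+tu_1,\qquad g_t(r):=g(ru_t)
\qquad(0\le t\le1,\ r\ge0).
\]
Each $g_t$ is non-increasing, bounded by $C$, and supported in $[0,C]$. A
subgradient $\xi$ of $\cA$ at $Z_0+Z_1$ satisfies $\xi\cdot Z\le\cA(Z)$ for all $Z$,
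and $\xi\cdot Z_i\ge\cA(Z_i)-\tau$. Hence
\begin{equation}\label{masses}
\int g_0=\int g_1=1,\qquad\int g_t\le1+C\tau .
\end{equation}
Let $G_i(r):=\int_0^rg_i$. For $\sigma\in(0,1)$ define $r_i$ by $G_i(r_i)=\sigma$,
and set $\lambda:=r_1/(r_0+r_1)$ and $\bar r:=2r_0r_1/(r_0+r_1)$. Then
$\bar ru_{1/2}=\lambda r_0u_0+(1-\lambda)r_1u_1$. Log-concavity and the
arithmetic-geometric mean inequality give
\begin{align*}
g_{1/2}(\bar r)\frac{d\bar r}{d\sigma}
&\ge g_0(r_0)^\lambda g_1(r_1)^{1-\lambda}\cdot
2\Big(\frac{\lambda^2}{g_0(r_0)}+\frac{(1-\lambda)^2}{g_1(r_1)}\Big)\\
&\ge2\lambda^\lambda(1-\lambda)^{1-\lambda}\ \ge\ 1+2(\lambda-\tfrac12)^2 .
\end{align*}
Integrating and using \eqref{masses}, we get
$\int|G_0-G_1|\,dr=\int_0^1|r_0-r_1|\,d\sigma\le C\sqrt\tau$. By monotonicity, $g_i$
differs in $L^1$ by at most $C\ell$ from the difference quotient of $G_i$ with step
$\ell$. The choice $\ell=\tau^{1/4}$ yields $\int|g_0-g_1|\le C\tau^{1/4}$. For
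$g_*:=\min\{g_0,g_1\}$, log-concavity and \eqref{masses} now give
\begin{equation}\label{gstar}
g_t\ge g_*,\qquad\int(g_t-g_*)\le C\tau^{1/4}\qquad(0\le t\le1).
\end{equation}

\emph{Step 2: parallel sections.} Define linear forms $r,q$ on $\R^{m+1}$ by
\[
y\in r(y)u_0+q(y)(u_1-u_0)+L .
\]
With a constant $\kappa$ satisfying $|\kappa|=|u_0\wedge u_1|\ge s/2$, we have
\begin{equation}\label{forms}
y\cdot Z_0/\cA(Z_0)=\kappa q(y),\qquad y\cdot Z_1/\cA(Z_1)=\kappa\big(q(y)-r(y)\big).
\end{equation}
In particular $|q|\le C/s$ on $K$. Let $a:=\tau^{1/(32m)}$ and
$H_q:=\{y\in K:r(y)\ge a,\ q(y)=q\}$. For $0\le q\le a$ the volume of $H_q$ is
$\frac12\omega_m|u_0|I(q)$, where
\[
I(q):=\int_a^\infty g_{q/r}(r)\,dr\ \ge\ I_*:=\int_a^\infty g_*\,dr\ \ge\ \tfrac12 .
\]
The substitution $q=tr$ and \eqref{gstar} give $\int_0^a(I-I_*)\,dq\le C\tau^{1/4}$.
By the Brunn--Minkowski inequality the non-negative function $I^{1/m}-I_*^{1/m}$ is
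concave on $[0,a]$, so its maximum is at most twice its mean. Thus
\[
0\le I(q)-I_*\le C\tau^{1/4}/a\le Ca^{4m}\qquad(0\le q\le a).
\]
Since $H_{a/2}\supset\frac12(H_0+H_a)$, facts (C1) and (C2) provide a vector $W$
with $q(W)=a$ and
\begin{equation}\label{translates}
d_{\rm H}(H_a,H_0+W)+d_{\rm H}(H_{a/2},H_0+W/2)\le Ca^2 .
\end{equation}
The minimum of $r$ equals $a$ on both $H_0$ and $H_a$, so $|r(W)|\le Ca^2$. Set
$w:=W/|W|$.

\emph{Step 3: projections.} Fix a unit vector $n\perp w$. The function
$\varphi(q):=\max_{y\in H_q}n\cdot y$ is concave on the interval where
$H_q\ne\emptyset$. By \eqref{translates}, its values at $0$, $a/2$ and $a$ differ by
at most $Ca^2$. A concave function lies below a secant outside the secant's
interval. Using the intervals $[0,a/2]$ and $[a/2,a]$, we find for all $q$ that
\[
\varphi(q)\le\varphi(0)+Ca(a+|q|)\le\varphi(0)+Ca/s .
\]
Every $y\in K$ with $r(y)\ge0$ is within $Ca$ of $(1-2a)y+2au_0/|u_0|$, which lies
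in some $H_q$. Moreover $H_0\subset K\cap Z_0^\perp$, and both $K$ and
$K\cap Z_0^\perp$ are symmetric. Applying the last inequality to $\pm n$, we see
that the support functions of $\pi_wK$ and $\pi_w(K\cap Z_0^\perp)$ differ by at
most $Ca/s$ on unit vectors. Hence their volumes differ by at most $Ca/s$. Finally,
by \eqref{projection} and \eqref{forms}, the volume of $\pi_w(K\cap Z_1^\perp)$ is
$|1-r(W)/a|\ge1-Ca$ times that of $\pi_w(K\cap Z_0^\perp)$. As $Ca/s\le e^{-c/s}$
for small $s$, the lemma follows.
\end{pf}

Let $h$ be the support function of $K$. It is convex and $2$-Lipschitz. So its
distributional Hessian can be written as $Q\mu$, where $\mu$ is a measure with
$\mu(B_3(0))\le C$ and $Q$ is a field of positive semidefinite matrices of trace
one. For $w\in\Sp^m$ and $d>0$ put
\[
\cN(w,d):=\{n\in B_3(0):1-w\cdot Q(n)w\le d^2\},\qquad
\xi(w):=\frac{\omega_m\,w}{\Ha^m(\pi_wK)} .
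\]
If $Q$ has eigenvalues $q_j$ and orthonormal eigenvectors $v_j$, then
$1-w\cdot Qw=\sum_jq_j|v_j\wedge w|^2$. Since
$|w\wedge w'|\le|v_j\wedge w|+|v_j\wedge w'|$, we obtain
\begin{equation}\label{disjoint}
\cN(w,d)\cap\cN(w',d')\ne\emptyset\quad\Longrightarrow\quad|w\wedge w'|\le d+d'.
\end{equation}
The map $\xi$ is odd, and it is $C$-Lipschitz by Cauchy's projection formula. By
\eqref{projection}, $\xi(w)\cdot Z\le\cA(Z)$ for all $Z$.

\begin{lemma}[Mass of a belt]\label{lem:belt}
There is $c_1=c_1(m)\in(0,1)$ such that, after decreasing $s_0$, the vector $w$ of
Lemma \ref{lem:stability}, taken with $w\cdot Z_0>0$, satisfies
\[
\mu\big(\cN(w,e^{-c_1/s})\big)\ge cs\qquad\text{and}\qquad
\xi(w)\cdot Z_0\ge\cA(Z_0)-e^{-c_1/s}.
\]
\end{lemma}

\begin{pf}
The second inequality follows from Lemma \ref{lem:stability} and
\eqref{projection}. For the first, let
$P:=\pi_w(K\cap Z_0^\perp)\cap\pi_w(K\cap Z_1^\perp)$. By Lemma \ref{lem:stability}
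and (C1), $d_{\rm H}(P,\pi_wK)\le\lambda^2$ with $\lambda:=e^{-c/s}$ for a suitable
$c$. The vector
\[
\zeta:=\frac{Z_0}{w\cdot Z_0}-\frac{Z_1}{w\cdot Z_1}\in w^\perp
\]
has length $|\zeta|\ge|Z_0\wedge Z_1|\ge s/2$.

For $n\in B':=B\cap w^\perp$, $n\neq0$, let $x=x(n)$ maximize $n\cdot x$ on $P$, so
that $n\cdot x\ge h(n)-\lambda^2|n|$. The line $x+\R w$ meets $K\cap Z_0^\perp$ and
$K\cap Z_1^\perp$ in two points at distance $|x\cdot\zeta|$. Testing $h$ with these
points gives
\[
h(n+\lambda w)+h(n-\lambda w)-2h(n)\ge\lambda|x\cdot\zeta|-2\lambda^2 .
\]
As $|x|\le1+\delta$ and $x\cdot n\ge(1-\lambda^2)|n|$, the point $x$ is within $1/4$
of $n/|n|$. Thus $|x\cdot\zeta|\ge s/8$ whenever $|n\cdot\zeta|\ge|n||\zeta|/2$. On
the cylinder $T:=B'+[-\lambda,\lambda]w$ we therefore have
\begin{gather*}
\mu(T)\ge\int_Tw\cdot Qw\,d\mu\ge
\frac1\lambda\int_{B'}\big(h(n+\lambda w)+h(n-\lambda w)-2h(n)\big)\,dn\ge cs-C\lambda,\\
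\int_T(1-w\cdot Qw)\,d\mu\le C\lambda .
\end{gather*}
For smooth $h$ the first line follows by integrating along $w$, and the second by
the divergence theorem on the slices of $2T$ parallel to $w^\perp$. The general case
follows by mollification. With $d:=\lambda^{1/4}$, Chebyshev's inequality gives
$\mu(T\setminus\cN(w,d))\le C\sqrt\lambda$. For small $s$ this proves the claim.
\end{pf}

\begin{pf}[Proof of Theorem \ref{thm:convexity}]
For $Z\in\sX$ let $s(Z)>0$ be the maximum of $|Z-Z'|$ over all $Z'\in\Sp^m$ with
$D(Z,Z')\le\gamma(|Z-Z'|)$. Since $\gamma(s)\le s^2/8$, inequality \eqref{macro}
gives $s(Z)\le4\sqrt{m\delta}\le s_0$. Apply Lemma \ref{lem:belt} to $Z_0=Z$ and a
maximizing $Z_1$. We obtain a vector $w_Z$ and a set
$\cN_Z:=\cN(w_Z,e^{-c_1/s(Z)})$ with $\mu(\cN_Z)\ge cs(Z)$.

Let $M:=2/c_1$. We claim that if $\cN_Z$ meets $\cN_{Z'}$ and $s:=s(Z)\ge s(Z')$,
then $\min|Z\pm Z'|\le Ms$. By \eqref{disjoint}, after replacing $(Z',w_{Z'})$ by
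its negative if necessary, $|w_Z-w_{Z'}|\le Ce^{-c_1/s}$. Since $s$ is small,
Lemma \ref{lem:belt} gives
\[
D(Z,Z')\le\cA(Z)+\cA(Z')-\xi(w_Z)\cdot(Z+Z')\le Ce^{-c_1/s}\le\gamma(Ms).
\]
If $|Z-Z'|>Ms$, this contradicts the maximality of $s(Z)$. The claim follows.

Apply Vitali's covering lemma in $\Sp^m/\{\pm1\}$, with the metric $\min|Z\pm Z'|$,
to the closed balls of radius $Ms(Z)$ about the points $Z\in\sX$. It yields
countably many disjoint balls, with centres $Z_i$, whose fivefold enlargements cover
$\sX$. By the claim the sets $\cN_{Z_i}$ are disjoint, so
$c\sum_is(Z_i)\le\mu(B_3(0))\le C$. The geodesic balls of radius $10Ms(Z_i)$ about
$\pm Z_i$ have the required properties.
\end{pf}

Fix such a covering. A radius $t$ is \emph{free} for $e\in\Sp^m$ if the sphere
$\{Z\in\Sp^m:\angle(Z,e)=t\}$ meets none of its balls. Given $\rho>0$, we call $e$
\emph{shielded} if the free radii in $(0,\rho)$ have measure greater than $\rho/2$.

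\begin{corollary}[Shielded directions]\label{cor:shielded}
There is $\rho=\rho(m)\in(0,\frac1{100})$ with the following property. For small
$\delta$ there is a linear subspace $V\subset\R^{m+1}$ of codimension two such that
every $e\in\Sp^m$ with $\angle(e,V)\le6\rho$ is shielded.
\end{corollary}

\begin{pf}
A uniformly distributed $V$ makes an angle of at most $8\rho$ with a given vector
with probability at most $C\rho^2$. By Theorem \ref{thm:convexity}, there is thus a
$V$ for which the radii of the balls centred within $8\rho$ of $V$ sum to at most
$C\rho^2$. Choose $\rho$ with $C\rho^2<\rho/4$, and then $\delta$ so small that all
$\rho_i\le\rho$. If $\angle(e,V)\le6\rho$, only these balls can meet a sphere of
radius $t<\rho$ about $e$. Each of them excludes an interval of radii of length at
most $2\rho_i$.
\end{pf}

From now on $\rho$ is fixed.

\subsection{Estimates on flat minimizers}\label{sec:2.3}

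\begin{proposition}[Lipschitz estimate]\label{prop:lipschitz}
There is $\eps_0=\eps_0(m)>0$ such that the following holds for $\eps\le\eps_0$. If
$\Sigma$ is $\eps$-flat at $(x_0,r_0)$ in a shielded direction $e$, then
$\angle(\nu,e)\le\rho$ on $\reg\Sigma\cap B_{r_0/10}(x_0)$.
\end{proposition}

\begin{pf}
Normalize to $x_0=0$, $r_0=10$ and $e=e_{m+1}$. Write $x=(x',x_{m+1})$ and
$\mathcal C_R:=B^m_R\times(-4,4)$, where $B^m_R\subset\R^m$ is the ball of radius $R$
about $0$. In $\mathcal C_4$ the boundary $\Sigma$ lies in $\{|x_{m+1}|\le10\eps\}$.

Put $s_j:=\rho/(24(j+1)^2)$ for $j\ge0$, so that $\sum3s_j<\rho/4$. Since $e$ is
shielded, there are $\rho/4=t_0<t_1<\dots<\rho$ such that the free radii in
$(t_j,t_{j+1})$ have measure $3s_j$. Let $R_0:=2$, $R_{j+1}:=R_j-2s_j>1$, and
\[
T_j:=\{x\in\reg\Sigma\cap\mathcal C_{R_j}:\angle(\nu(x),e)>t_j\},\qquad b_j:=\Ha^m(T_j).
\]
We shall prove that
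\begin{equation}\label{recursion}
b_{j+1}\le\exp\big(C(j+1)^2\big)\,b_j^{\,p},\qquad p:=1+\tfrac1{2m}.
\end{equation}
This suffices. Indeed, $b_0\le C\eps$ by \eqref{flat}, so for small $\eps_0$
\[
p^{-j}\log b_j\le\log b_0+C\sum_{i\ge1}i^2p^{-i}\le-1 .
\]
Hence $b_j\to0$, and the assertion follows from the continuity of $\nu$ on
$\reg\Sigma$.

Fix $j$ and write $s,R,T,b$ for $s_j,R_j,T_j,b_j$. Choose a free radius
$t\in[t_j+s,t_{j+1}-s]$. We may assume that $s^{-m}b$ is less than a small
dimensional constant, as otherwise \eqref{recursion} follows from (M1).

\smallskip
\emph{Step 1: approximation with slope $\tan t$.} Call
$x\in\Sigma\cap\mathcal C_{R-s}$ \emph{good} if $\Ha^m(T\cap B_r(x))\le\kappa(sr)^m$
for all $r>0$. We claim that, for small $\kappa=\kappa(m)$,
\begin{equation}\label{cone}
|y_{m+1}-x_{m+1}|\le\tan t\,|y'-x'|\qquad
\text{if $x$ is good and }y\in\Sigma\cap\mathcal C_{R-s}.
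\end{equation}
Suppose not, and let $d:=|x-y|\le5$. Let $B^-$ and $B^+$ be the balls of radius
$sd/10$ about the lower and the upper of the two points. Their convex hull lies in
$\mathcal C_R\cap B_{2d}(x)$. By (M1) and Fubini's theorem there is a vector $Y$
for which
\[
\{z\in B^-\setminus\overline E:\ z+Y\in B^+\cap E\}
\]
has volume at least $c(sd)^{m+1}$. The projection of this set to $Y^\perp$ has
measure at least $c(sd)^m$. Almost every corresponding segment $[z,z+Y]$ avoids
$\sing\Sigma$, and at its first point on $\Sigma$ we have $Y\cdot\nu\le0$. Since
$\angle(Y,e)<\pi/2-t+s\le\pi/2-t_j$, that point lies in $T$. Hence
$\Ha^m(T\cap B_{2d}(x))\ge c(sd)^m$, which is impossible for small $\kappa$. This
proves \eqref{cone}.

Let $G\subset B^m_{R-s}$ be the projection of the points that are not good. By
Vitali's lemma $\Ha^m(G)\le Cs^{-m}b$. Every vertical fibre of $\mathcal C_{R-s}$
meets $\Sigma$. So by \eqref{cone} the part of $\Sigma\cap\mathcal C_{R-s}$ over the
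complement of $G$ is the graph of a function $\bar u$ with Lipschitz constant
$\tan t$. As $10\eps\le\tan t_0$, we can extend $\bar u$ to $\R^m$ with the same
Lipschitz constant, with $|\bar u|\le10\eps$, and with $\bar u=0$ outside $B_3^m$.
Let $E_{\bar u}$ be its subgraph.

Each point of $G$ is within $C(s^{-m}b)^{1/m}$ of $B^m_{R-s}\setminus G$. By
\eqref{cone}, the fibres of $(E\triangle E_{\bar u})\cap\mathcal C_{R-s}$ therefore
have length at most $C(s^{-m}b)^{1/m}$, and they are null outside $G$. Thus
\begin{equation}\label{volume}
\cV:=\Ha^{m+1}\big((E\triangle E_{\bar u})\cap\mathcal C_{R-s}\big)
\le C(s^{-m}b)^{1+1/m}\le1 .
\end{equation}

\emph{Step 2: a comparison graph.} Regard $\bar u$ as a function on the torus
$\R^m/8\mathbb Z^m$. For $P\in\R^m$ let $\Phi(P):=\cA(-P,1)+(|P|-1)_+^2$. Given
$\lambda,\tau>0$, let $v$ be the unique periodic minimizer of
\[
\int\Big(\Phi(\nabla v)+\lambda\sqrt{(v-\bar u)^2+\tau^2}\Big)\,dx' .
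\]
It is a weak solution of
\[
\Div\Phi_P(\nabla v)=\lambda\beta(v-\bar u),\qquad\beta(z):=z/\sqrt{z^2+\tau^2}.
\]
If $\bar u_1\le\bar u_2$, then the corresponding solutions satisfy $v_1\le v_2$. To
see this, test the difference of the equations with $(v_1-v_2)_+$ and use that
$\Phi$ is convex and $\beta$ is strictly increasing. The map $\bar u\mapsto v$ also
fixes constants, and commutes with translations and with the addition of constants.
As in the Hilbert--Haar theory it follows that
\[
|v|\le10\eps,\qquad|\nabla v|\le\tan t<1 .
\]
In particular the term $(|P|-1)_+^2$ is inactive, and $v\in C^2$ by elliptic
regularity. Let $E_v$ be the subgraph of $v$, and let $\nu_v(x')$ be its outer
normal. The field $\sigma(x):=\cA_Z(\nu_v(x'))$ satisfies
\[
|\sigma|\le1,\qquad\sigma\cdot Z\le\cA(Z),\qquad\sigma\cdot\nu_v=\cA(\nu_v),\qquad
\Div\sigma=-\lambda\beta(v-\bar u).
\]

We claim that
\begin{equation}\label{gain}
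\cA(\nu)-\sigma\cdot\nu\ge\tfrac12\gamma(s/2)\qquad\text{on }T_{j+1}.
\end{equation}
At a given point, $\psi(Z):=\cA(Z)-\sigma\cdot Z$ is non-negative and sublinear, and
$\psi(\nu_v)=0$. Moreover $D(Z,Z')\le\psi(Z)+\psi(Z')$. If
$\angle(\nu,\nu_v)>\pi/2$, then $\psi(\nu)\ge D(\nu_v,\nu)\ge1/8$ by \eqref{macro}.
Otherwise, choose $Z$ on the shortest arc from $\nu_v$ to $\nu$ with
$\angle(Z,e)=t$. Then $Z=a_1\nu_v+a_2\nu$ with $a_1,a_2\in[0,1]$, so that
$\psi(Z)\le\psi(\nu)$. Since $t$ is free, $Z\notin\sX$. As $|Z-\nu|\ge s/2$, we get
$2\psi(\nu)\ge D(Z,\nu)\ge\gamma(s/2)$. This proves \eqref{gain}.

\smallskip
\emph{Step 3: the energy inequality.} Let $\zeta(x')$ be a radial non-increasing
cut-off function, equal to $1$ on $B^m_{R-2s}$ and supported in $B^m_{R-s}$, with
$|\nabla\zeta|\le2/s$. Put $k:=2m+2$, $\eta:=\zeta^k$ and
$\chi:=\mathbf 1_E-\mathbf 1_{E_v}$. All integrals below are restricted to
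$\mathcal C_4$. Compare $E$ with $(E_v\cap\mathcal C_r)\cup(E\setminus\mathcal C_r)$
and integrate against $-\eta'(r)\,dr$. This gives
\[
\int_\Sigma\eta\cA(\nu)\le\int_{\partial E_v}\eta\cA(\nu_v)+\int|\nabla\eta||\chi|\,dx .
\]
By the divergence theorem,
\[
\int_\Sigma\eta\,\sigma\cdot\nu-\int_{\partial E_v}\eta\cA(\nu_v)=\int\chi\Div(\eta\sigma)\,dx .
\]
Subtracting and using \eqref{gain}, we obtain
\[
\tfrac12\gamma(s/2)\,b_{j+1}\le2\int|\nabla\eta||\chi|\,dx
+\lambda\int\eta\,\beta(v-\bar u)\,\chi\,dx .
\]
Write $\chi=(\mathbf 1_E-\mathbf 1_{E_{\bar u}})+(\mathbf 1_{E_{\bar u}}-\mathbf 1_{E_v})$.
The second summand has constant sign on each fibre, with integral $\bar u-v$. Since
$|\beta|\le1$ and $z\beta(z)\ge|z|-\tau$, the right-hand side is at most
\[
(C/s+\lambda)\cV+\int\big(2|\nabla\eta|-\lambda\eta\big)|v-\bar u|\,dx'+C\lambda\tau .
\]
Take $\lambda=\Lambda/s$ with $\Lambda\ge1$. Then
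\[
2|\nabla\eta|-\lambda\eta\le s^{-1}(4k\zeta^{k-1}-\Lambda\zeta^k)\le Cs^{-1}\Lambda^{1-k},
\]
and $|v-\bar u|\le1$. Letting $\tau\to0$ we arrive at
\[
\gamma(s/2)\,b_{j+1}\le Cs^{-1}(\Lambda\cV+\Lambda^{1-k}).
\]
Choose $\Lambda=\cV^{-1/k}$, or let $\Lambda\to\infty$ if $\cV=0$. Since
$(1+\frac1m)(1-\frac1k)=p$, estimate \eqref{volume} yields
$b_{j+1}\le C\exp(2/s)\,s^{-1}(s^{-m}b)^p$. This is \eqref{recursion}.
\end{pf}

For Euclidean minimizers the next two statements are contained in the work of
Bombieri and Giusti \cite{BG}. Flatness permits a short proof in our setting.

\begin{lemma}[Poincar\'e inequality]\label{lem:poincare}
Let $\Sigma$ be $\eps$-flat, with $\eps$ small depending on $m$. For
$\varphi\in C^\infty(\reg\Sigma)$, $x_0\in\Sigma$ and $R>0$ we have
\[
\inf_{a\in\R}\int_{\Sigma\cap B_R(x_0)}|\varphi-a|\,d\Ha^m\le
CR\int_{\Sigma\cap B_{CR}(x_0)}|\nabla\varphi|\,d\Ha^m .
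\]
\end{lemma}

\begin{pf}
Let $\Omega\subset\reg\Sigma$ be open, with smooth boundary $\partial\Omega$ relative
to $\reg\Sigma$. We first show that, for $x\in\Sigma$,
\begin{equation}\label{isop}
\Ha^m(\Omega\cap B_r(x))=\tfrac34\omega_mr^m\quad\Longrightarrow\quad
\Ha^{m-1}(\partial\Omega\cap B_r(x))\ge cr^{m-1}.
\end{equation}
Let $e=e(x,r)$, and let $U$ be the disc of radius $(1-\eps)r$ about $x$ in
$x+e^\perp$. The part of $\Sigma\cap B_r(x)$ over $U$ projects properly onto $U$. By
\eqref{flat} the remaining part has measure at most $C\eps r^m$. For almost every
$y\in U$ let $N(y)$ be the number of points of $\Omega\cap B_r(x)$ over $y$, counted
with the sign of $\nu\cdot e$. By the area formula and \eqref{flat}, the mean of $N$
is $\frac34+O(\eps)$. Since $N$ is integer-valued, it differs from its mean by at
least $\frac15$ almost everywhere. The Euclidean Poincar\'e inequality gives
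$|DN|(U)\ge cr^{m-1}$. On the other hand, Stokes' theorem, applied with the cut-off
functions $\chi_j$, gives $|DN|(U)\le\Ha^{m-1}(\partial\Omega\cap B_r(x))$. This
proves \eqref{isop}.

Fix $L=L(m)$ with $(1+1/L)^m\le1.1$. Let $a$ be a median of $\varphi$ on
$\Sigma\cap B_{(L+1)R}(x_0)$, and let $\Omega=\{\varphi>t\}$ for a regular value
$t>a$. For $x\in\Omega\cap B_R(x_0)$ the ratio
$\Ha^m(\Omega\cap B_r(x))/(\omega_mr^m)$ tends to $1$ as $r\to0$ and is less than
$\frac34$ at $r=LR$. It can only jump upwards, so it equals $\frac34$ for some
$r<LR$. Vitali's lemma and \eqref{isop} yield
\[
\Ha^m(\Omega\cap B_R(x_0))\le CR\,\Ha^{m-1}\big(\partial\Omega\cap B_{(L+1)R}(x_0)\big).
\]
The same holds for $\{\varphi<t\}$ with $t<a$. Now integrate in $t$ and use the
coarea formula.
\end{pf}

\begin{corollary}[Liouville property]\label{cor:liouville}
Let $\Sigma$ be as in Lemma \ref{lem:poincare}, and let $\mathbf b$ be a bounded,
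uniformly positive definite, symmetric tensor field on $\reg\Sigma$. Suppose that
$\varphi\in C^\infty(\reg\Sigma)$ solves $\Div_\Sigma(\mathbf b\nabla\varphi)=0$, and
that $|\nabla\varphi|$ is bounded by a constant multiple of $|S|$. Then $\varphi$ is
constant.
\end{corollary}

\begin{pf}
By (M1) and Lemma \ref{lem:poincare}, $\Sigma$ with the Euclidean distance and the
measure $\Ha^m$ is a complete doubling space with a weak $(1,1)$-Poincar\'e
inequality. (It suffices to test Lipschitz functions \cite{Ke}, and these can be
smoothed on $\reg\Sigma$.) On such a space the Sobolev--Poincar\'e inequality holds
\cite{HK}, and quasiminimizers of the Dirichlet integral satisfy De Giorgi's local
$L^2$--$L^\infty$ bound and oscillation decay \cite{KS}.

By \eqref{curvature}, and since $\sing\Sigma$ has zero capacity, $\varphi$ is
locally a Sobolev function and a weak solution on all of $\Sigma$. It is therefore a
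quasiminimizer. The quoted estimates give $\alpha,C'>0$, depending only on $m$ and
the bounds for $\mathbf b$, such that
\[
\osc_{\reg\Sigma\cap B_r(x)}\varphi\le C'\Big(\frac rR\Big)^\alpha
\Big(R^{2-m}\int_{\Sigma\cap B_{C'R}(x)}|\nabla\varphi|^2\Big)^{1/2}\qquad(0<r<R).
\]
The last factor is bounded in $R$ by \eqref{curvature}. Let $R\to\infty$.
\end{pf}

\section{Proofs of the main results}\label{sec:3}

{\bf Finsler-area minimizing boundaries.}\,
The following proof uses only that $K=\{F_\sym\le1\}$ is a symmetric convex body for
which $\cA_K$ is smooth and elliptic. We shall later apply the result in this
generality.

\begin{pf}[Proof of Theorem \ref{thm:minimizers}]
(i) After a linear change of coordinates, $B\subset K\subset(1+\delta)B$. Choose
$\eps=\eps(m)$ small enough for Section \ref{sec:2.3} and much smaller than $\rho$.
By \eqref{bounds} we have $\liminf_{R\to\infty}\theta(x,R)\le(1+\delta)^m\Theta$. So
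for small $\delta$ Lemma \ref{lem:flat}, applied with a number between
$\max\{1,\Theta\}$ and $\Theta_{m+1}$, shows that $\Sigma$ is $\eps$-flat. From
\eqref{flat} we get
\begin{equation}\label{tilt}
|e(x,r)-e(y,2r)|\le C\eps\qquad\text{for }x,y\in\Sigma,\ |x-y|\le r,
\end{equation}
and $|e(x,r)-\nu(x)|\le C\eps$ if $x$ is regular and $r$ is small. Let $V$ be the
subspace of Corollary \ref{cor:shielded}. We claim that
\begin{equation}\label{hemisphere}
\inf_{\reg\Sigma}\nu\cdot e_*>0\qquad\text{for some }e_*\in\Sp^m .
\end{equation}

\emph{Case 1: some $e(x_0,r_0)$ makes an angle less than $\rho$ with $V$.}
Proposition \ref{prop:lipschitz} gives a regular point $x$ with
$\angle(\nu(x),V)<2\rho$. All directions within $4\rho$ of $\nu(x)$ are then
shielded. We have
\[
\angle(e(x,2^k),\nu(x))\le\rho\qquad\text{for all }k\in\mathbb Z .
\]
Indeed, this is true for very negative $k$. If it holds for $k$, then $e(x,2^{k+1})$
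is shielded by \eqref{tilt}, and Proposition \ref{prop:lipschitz} gives it for
$k+1$.

Now let $y\in\reg\Sigma$ and $2^k\ge|x-y|$. By \eqref{tilt}, $e(y,2^{k+1})$ is within
$2\rho$ of $\nu(x)$, hence shielded. Proposition \ref{prop:lipschitz} yields
$\angle(\nu(y),\nu(x))\le3\rho$. So \eqref{hemisphere} holds with $e_*=\nu(x)$.

\emph{Case 2: $\angle(e(x,r),V)\ge\rho$ for all $(x,r)$.} Let $\bar\nu(x,r)$ be the
average of $\nu$ over $\Sigma$ with the weight $y\mapsto(r-|y-x|)_+$, and put
$\bar\nu(x,0):=\nu(x)$. This map is continuous on $\reg\Sigma\times[0,\infty)$, and
it is within $C\eps$ of $e(x,r)$ for $r>0$. Its projection to the plane $V^\perp$
therefore has length at least $\rho/2$.

Along a given loop in $\reg\Sigma$, and for large $r$, the map $\bar\nu(\cdot,r)$
stays within $C\eps$ of a single vector, by \eqref{tilt}. Its projection to $V^\perp$
then has winding number zero, and by homotopy so has the projection of $\nu$.
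Consequently, with an orthonormal basis $e_1,e_2$ of $V^\perp$,
\[
(\nu\cdot e_1,\nu\cdot e_2)=\ell\,(\cos\vartheta,\sin\vartheta)
\]
for smooth functions $\vartheta$ and $\ell\in[\rho/2,1]$ on $\reg\Sigma$. Equation
\eqref{jacobi} for $e_1$ and $e_2$ gives
$\Div_\Sigma(\ell^2\mathbf a\nabla\vartheta)=0$, and $|\nabla\vartheta|\le C|S|$. By
Corollary \ref{cor:liouville}, $\vartheta$ is constant. So \eqref{hemisphere} holds
with $e_*=e_1\cos\vartheta+e_2\sin\vartheta$.

\smallskip
For any vector $e$, the quotient $\varphi=(\nu\cdot e)/(\nu\cdot e_*)$ solves
$\Div_\Sigma((\nu\cdot e_*)^2\mathbf a\nabla\varphi)=0$, again by \eqref{jacobi}. By
\eqref{hemisphere} and Corollary \ref{cor:liouville} it is constant. Thus $\nu$ is
constant and $E$ is a half-space.

(ii) Here $\Theta_{m+1}=\infty$, and by (M1) the density hypothesis of (i) holds with
some $\Theta=\Theta(m)$. This gives the first assertion. A blow-up of a local
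minimizer at a boundary point is a minimizer in $\R^{m+1}$ by (M2), hence a
half-space. By (M3) the point is regular.
\end{pf}

\noindent
{\bf Finsler-minimal graphs.}\,
We reduce the dimension by one, as De Giorgi did in the Euclidean case. Since no
monotonicity formula is available, we rescale about points where the graph is nearly
vertical. A related treatment of planar components of limits appears in
\cite[Section 3]{Ya}. We use the maximum principle of Solomon and White \cite{SW}: if
the support of a codimension-one varifold, stationary for a smooth even elliptic
integrand $\cA=\cA(Z)$, lies on one side of a hyperplane and touches it, then it
contains the hyperplane.

\begin{pf}[Proof of Theorem \ref{thm:bernstein}]
If $G_0$ is induced by a scalar product, then so is $G_0^\flat$. Hence
$\dBM(F^\flat)\le\dBM(F_\sym)^{m/(m-1)}$ in any linear coordinates. Moreover, on
$\Sp^m$ the function $F_\sym$ lies between the minimum and the maximum of $F$. So (i)
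follows from (ii) after decreasing $\delta$. In view of \cite[Theorem 1.1 (i)]{OvdM}
we may assume $4\le m\le7$.

Let $K:=\{F_\sym\le1\}$ and $K^\flat:=\{F^\flat\le1\}\subset\R^m$. For
$0\ne Z\in\R^m$ write the points of $Z^\perp\times\R$ as $r(u,t)$, with $r>0$ and
$u\in\Sp^{m-1}\cap Z^\perp$. Then
\begin{equation}\label{vertical}
\Ha^m\big(K\cap(Z,0)^\perp\big)
=\frac1m\int_{\Sp^{m-1}\cap Z^\perp}\int_\R F_\sym(u,t)^{-m}\,dt\,du
=\frac{m-1}m\,\Ha^{m-1}(K^\flat\cap Z^\perp).
\end{equation}
Thus $\cA_{K^\flat}$ is a constant multiple of $\cA^F(\cdot,0)$, and in particular it
is smooth and elliptic. By Theorem \ref{thm:minimizers} (ii), applied in $\R^m$, we
can choose $\delta$ so that
\begin{equation}\label{horizontal}
\text{every minimizer for $\cA^F(\cdot,0)$ in $\R^m$ is a half-space.}
\end{equation}
From now on $\cA=\cA^F$ is fixed. Facts (M1)--(M4) hold with constants depending
on $F$.

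Suppose that the graph $\Sigma$ of $f$ is Finsler-minimal and not a hyperplane.
Entire solutions of bounded slope are affine, by the De Giorgi--Nash--Moser theorem
applied to their derivatives. Hence there are $x_k\in\Sigma$ with
$\nu_{m+1}(x_k)\to0$. Let $r_k$ be the supremum of all $r$ such that $\Sigma$
contains a graph through $x_k$, of slope at most $1$, over the disc of radius $r$
about $x_k$ in the tangent plane. For the same reason $r_k<\infty$.

Put $\Sigma_k:=(\Sigma-x_k)/r_k$. Along a subsequence the subgraphs converge to a
minimizer $E$ with boundary $\Sigma_\infty$, and $\nu_{m+1}\ge0$ on
$\reg\Sigma_\infty$. The graphs over the unit discs converge, locally smoothly, to a
hypersurface $\Gamma\subset\Sigma_\infty$ through $0$. On $\Gamma$ the function
$\nu_{m+1}$ is non-negative and vanishes at $0$. By \eqref{jacobi} and the strong
maximum principle it vanishes on $\Gamma$. The set
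$\Gamma\setminus\sing\Sigma_\infty$ is connected by (M3), so it lies in one component
$U_0$ of $\reg\Sigma_\infty$. By the strong maximum principle again,
$\nu_{m+1}\equiv0$ on $U_0$.

Next we show that every component $U$ of $\reg\Sigma_\infty$ bounds a minimizer. As
the singular set has zero capacity, $U$ has no boundary as a current. It is therefore
a sum of boundaries of sets, with additive masses \cite[\S27]{Si83}. Since $U$ is
connected, the constancy theorem leaves a single summand, the boundary of a set
$E_U$. Let $E'$ be a compactly supported modification of $E_U$, and put
$g:=\mathbf 1_E-\mathbf 1_{E_U}+\mathbf 1_{E'}$. Write $\mathcal P$ for the Finsler
area of the reduced boundary in a large ball. Minimality of $E$ and the coarea formula
give
\[
\mathcal P(E)\le\mathcal P(\{g\ge1\})\le\mathcal P(E)-\mathcal P(E_U)+\mathcal P(E').
\]
So $E_U$ is a minimizer. In particular, by (M1), each compact set meets only finitely
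many components.

Since $\nu_{m+1}\equiv0$ on $U_0$, we have $E_{U_0}=E_0\times\R$. Comparison in long
cylinders shows that $E_0$ is a minimizer for $\cA^F(\cdot,0)$. By
\eqref{horizontal}, the closure of $U_0$ is a hyperplane $\Pi$, and
$\Gamma\subset\Pi$.

Any other component $U$ is disjoint from $\Pi$, so it lies on one side of $\Pi$. If
$\overline U$ touched $\Pi$, it would contain $\Pi$ by the theorem of Solomon and
White. This is impossible, because $U_0$ is open in $\Sigma_\infty$. Hence
$\Sigma_\infty$ coincides with $\Pi$ near $\Pi$, and all points of $\Pi$ are regular.
By (M3), $\Sigma_k$ converges smoothly near compact subsets of $\Pi$. For large $k$ it
therefore contains a graph through $0$, of slope less than $1$, over the disc of
radius $2$ in its tangent plane. This contradicts the definition of $r_k$.
\end{pf}

\begin{pf}[Proof of Proposition \ref{prop:GA}]
Let $0<\eta<1$ and $a:=1+\eta^2/4$. For small $b>0$ the function $a(1+bt)^{-1/m}$ is
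larger than $\sqrt{1+t^2}$ at $t=0$ and smaller at $t=\pm\eta$. Let $\phi$ be a
regularized maximum of these two functions on $[-\eta,\eta]$, continued by
$\sqrt{1+t^2}$ outside. Then $\phi$ is smooth, $\phi''>0$,
$|\phi-\sqrt{1+t^2}|\le\eta^2$, and $\phi(t)=a(1+bt)^{-1/m}$ near $0$. The function
$\phi-t\phi'$ has derivative $-t\phi''$ and is positive for $|t|\ge\eta$, so it is
positive everywhere. Define
\[
F(u,z):=|u|\,\phi(z/|u|),\qquad(u,z)\in\R^m\times\R,
\]
and $F(0,z):=|z|$. Near the vertical axis $F$ is Euclidean. Elsewhere its Hessian is
positive transversally to the radial direction, since $\phi''>0$ and
$\phi-t\phi'>0$. So $F$ is a Minkowski metric, and
$\|F-|\cdot|\|_{C^0(\Sp^m)}\le\eta^2$.

For small $|z|/|u|$ we have $F(u,z)^{-m}=(a|u|)^{-m}(1+bz/|u|)$, and hence
$F_\sym(u,z)=a|u|$. Formula \eqref{area} gives
$\cA^F(-P,1)=\cA^{F_\sym}(-P,1)=a^m$ for all small $P\in\R^m$. Thus all graphs of
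small slope over a bounded domain have the same Finsler area, and each of them is
critical.
\end{pf}

\end{document}
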